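\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\title{Wallach sets of linear sections of symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the exponents $\alpha$ for which the power $\Delta^{-\alpha}$ of the determinant of a symmetric cone, restricted to a subspace, is the Laplace transform of a positive measure. We show that restriction to a subspace of codimension $c$ extends the continuous part of the Wallach set downward by at least $\min(c,d)/2$, where $d$ is the Peirce constant. This gives the exact set for every subspace which is transversal to the rank one elements at some point, and in particular for every hyperplane section.

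As an application, we show that the five-variate gamma distribution exists for all degrees of freedom $\nu\ge 1$, except possibly for one sign pattern of the inverse covariance matrix.
\end{abstract}

\section{Introduction}

A classical problem in harmonic analysis and in statistics is to decide which negative powers of a given polynomial are Laplace transforms of positive measures. For the determinant $\Delta$ of an irreducible symmetric cone of rank $r$ and Peirce constant $d$, the answer is due to Gindikin \cite{Gi}: the power $\Delta^{-\alpha}$ has this property exactly when $\alpha$ lies in the set
\begin{equation}\label{wallach}
\Big\{0,\frac d2,\dots,\frac{(r-2)d}{2}\Big\}\cup\Big[\frac{(r-1)d}{2},\infty\Big).
\end{equation}
This set is named after Wallach, as it also describes the unitary scalar highest weight modules of the corresponding Hermitian group \cite{Wa}.

Scott and Sokal \cite{SS} studied the same problem for general polynomials, and especially for the polynomials $\det(x_1A_1+\dots+x_nA_n)$. If the matrices $A_i$ span the whole space of real symmetric or complex Hermitian matrices, the answer is again (\ref{wallach}); see \cite[Theorem 1.3]{SS}. If they span a proper subspace $L$, the set $W(L)$ of good exponents contains (\ref{wallach}), and the problem is to find what else it contains. Equivalently, one asks when a linear projection of a non-positive Riesz distribution is positive.

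The answer is known for some subspaces on which the integrals can be computed explicitly, such as homogeneous subcones \cite{Gi,Is} and sections of Lorentz cones \cite{SS}. There are sufficient conditions for subspaces defined by graphs \cite{SS,Sa}. Recently Wei \cite{We} proved that every $\alpha\ge 4096n^2$ is good for every hyperbolic polynomial in $n$ variables. To our knowledge, however, $W(L)$ was not known even for a general hyperplane $L$.

The main result of this paper, Theorem \ref{main}, says that for every subspace $L$ of codimension $c$ which meets the cone, $W(L)$ contains
\begin{equation}\label{answer}
W_c:=\Big\{0,\frac d2,\dots,\frac{(r-2)d}{2}\Big\}\cup
\Big[\frac{(r-1)d-\min(c,d)}{2},\infty\Big).
\end{equation}
Moreover, $W(L)=W_c$ if $L$ is transversal to the manifold of rank one elements at some point. This solves the problem for all hyperplanes, and for a nonempty open set of subspaces in each codimension $c\le (r-1)d$. We do not solve it for arbitrary subspaces; see Question \ref{quest}.

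The proof does not compute the projected distribution. We show that the volumes of the superlevel sets of $\Delta$ on a bounded slice of the cone are given by a power series with nonnegative coefficients. This allows us to replace the worst gamma factor in the Riesz integral by a better one, while keeping the integral positive. A theorem of Landau then continues the positive formula from large $\alpha$ down to the required range.

We also consider the $p$-variate gamma distribution of Krishnamoorthy and Parthasarathy \cite{KP}. Royen \cite{Ro} proved that it exists for all covariance matrices if the number $\nu$ of degrees of freedom exceeds $[(p-1)/2]$, and asked what happens in the next unit interval for $p\ge 5$. For $p=5$ we prove existence for all $\nu\ge1$ for $63$ of the $64$ sign patterns of the inverse covariance matrix, counted up to sign changes of the coordinates. We were unable to treat the last pattern.

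The paper is arranged as follows. In Section 2 we recall what we need about symmetric cones and Laplace transforms. Section 3 gives general properties of the sets $W(L)$. In Section 4 we study level sets of the determinant. In Section 5 we prove the main theorem, and in Section 6 we apply it to gamma distributions.

\section{Preliminaries}

\subsection{Symmetric cones}

We refer to \cite[Chapters III, IV, VI, VII]{FK} for the facts in this subsection and the next. Let $V$ be a simple Euclidean Jordan algebra of rank $r\ge2$, with Peirce constant $d$, unit $\one$, determinant $\Delta$, and inner product $(x,y)=\tr(xy)$. Its dimension is $N=r+dr(r-1)/2$. Let $\Omega\subset V$ be the open cone of positive elements; it is self-dual. The main examples are the real symmetric, complex Hermitian and quaternionic Hermitian $r\times r$ matrices, for which $d=1,2,4$.

For $y\in\Omega$ and $\theta\in V$, the polynomial $\tau\mapsto\Delta(y+\tau\theta)$ has only real roots. The function $\log\Delta$ is strictly concave on $\Omega$. For $s>-1$ and $x\in\Omega$ one has
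\begin{equation}\label{riesz}
\int_\Omega e^{-(x,y)}\Delta(y)^s\,dy
=(2\pi)^{(N-r)/2}\prod_{j=0}^{r-1}\Gamma\Big(s+1+\frac{jd}{2}\Big)\cdot
\Delta(x)^{-s-N/r},
\end{equation}
where $N/r=1+(r-1)d/2$. Gindikin's theorem states that $\Delta^{-\alpha}$ is the Laplace transform of a positive measure if and only if $\alpha$ lies in (\ref{wallach}). In rank $1$ this set is to be read as $[0,\infty)$.

\subsection{The Peirce decomposition}

Let $e$ be a primitive idempotent (for matrices, a projection of rank one). We have an orthogonal decomposition
$$
V=\RR e\oplus V_{1/2}\oplus V_0
$$
into eigenspaces of multiplication by $e$, and $\dim V_{1/2}=(r-1)d$. The space $V_0$ is a simple Euclidean Jordan algebra of rank $r-1$, with the same $d$ if $r\ge3$. Let $\Delta_0$ and $\Omega_0$ be its determinant and cone. For $z\in\Omega_0$ there is a positive definite quadratic form $Q_z$ on $V_{1/2}$ such that
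\begin{equation}\label{schur}
\Delta(\eta e+m+z)=\Delta_0(z)\,(\eta-Q_z(m)),\qquad \eta\in\RR,\ m\in V_{1/2}.
\end{equation}
The element $\eta e+m+z$ lies in $\Omega$ iff $z\in\Omega_0$ and $\eta>Q_z(m)$. For matrices, this is the Schur complement formula.

The primitive idempotents form a connected analytic manifold, and they span $V$. The cone over this manifold has tangent space $\RR e\oplus V_{1/2}$ at $e$.

\subsection{Laplace transforms}

We will say that a function on an open convex subset of a Euclidean space is a \emph{Laplace transform} if it has the form $\int e^{-(x,b)}d\mu(b)$ there, with $\mu$ a positive measure. This property is preserved by affine substitutions in $x$. We need two standard facts.

\begin{lemma}\label{limit}
Let $O$ be an open convex set, and let $f_k$ be Laplace transforms whose domains contain any given compact subset of $O$ for large $k$. If $f_k$ converges pointwise on $O$ to a finite positive function $f$, then $f$ is a Laplace transform.
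\end{lemma}

\begin{proof}
We may assume that $0\in O$. The measures $\mu_k$ have uniformly bounded exponential moments near $0$, so a subsequence converges weakly. For $x\in O$ we have $(1+\varepsilon)x\in O$ for some $\varepsilon>0$. Hence $e^{-(x,b)}$ is uniformly integrable for large $k$, and we can pass to the limit.
\end{proof}

\begin{lemma}[Landau]\label{landau}
Let $\rho$ be a positive measure on $(0,\infty)$ such that $G(s)=\int v^sd\rho(v)$ is finite for $s>0$. Suppose that $G$ extends analytically to a neighborhood of $[s_0,\infty)$. Then the integral converges at $s=s_0$, and equals the value of the extension.
\end{lemma}

\begin{proof}
The integral over $(1,\infty)$ is an entire function of $s$. The integral over $(0,1]$ has a singularity at its abscissa of convergence, if this abscissa is finite (\cite[Chapter II, Theorem 5b]{Wi}). So the abscissa is less than $s_0$.
\end{proof}

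\section{General properties of Wallach sets}

By a \emph{section} of codimension $c$ we mean an affine subspace $A=x_0+L$ of $V$, where $L$ is a linear subspace of codimension $c$ and $L\cap\Omega\ne\emptyset$. Then $A$ also meets $\Omega$. The section is \emph{linear} if $A=L$. We put $U=L^\perp$, and denote by $\pi:V\to L$ the orthogonal projection.

\begin{definition}
The \emph{Wallach set} $W(A)$ is the set of $\alpha\ge0$ such that $z\mapsto\Delta(x_0+z)^{-\alpha}$ is a Laplace transform on $\{z\in L: x_0+z\in\Omega\}$.
\end{definition}

Thus $W(V)$ is the set (\ref{wallach}). For a linear section, $\alpha\in W(L)$ iff $\Delta^{-\alpha}$ is completely monotone on $L\cap\Omega$; see \cite[Theorem 2.2]{SS}.

For a polynomial $f$ on $V$, set
$$
E_\alpha(f)=\big(f(-\partial)\Delta^{-\alpha}\big)(\one).
$$
This is a polynomial in $\alpha$. By (\ref{riesz}), for $\alpha>(r-1)d/2$ it is the mean of $f$ under the probability measure on $\Omega$ proportional to $e^{-\tr y}\Delta(y)^{\alpha-N/r}dy$.

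\begin{proposition}\label{general}
(i) $W(A)$ is closed.

(ii) If $A'\subset A$ are sections, then $W(A)\subset W(A')$. In particular, $W(V)\subset W(A)$.

(iii) Suppose that $\one\in L$ and $\alpha\in W(L)$. If a polynomial $f$ is invariant under translations by $U$ and nonnegative on $\Omega$, then $E_\alpha(f)\ge0$.
\end{proposition}

\begin{proof}
Part (i) follows from Lemma \ref{limit}, and (ii) is clear.

(iii) Let $\mu$ be the measure on $L$ whose Laplace transform is $\Delta^{-\alpha}$. For $z\in L\cap\Omega$, the function $\Delta(\one+tz)^{-\alpha}$ is bounded as $t\to+\infty$, so $(z,b)\ge0$ on the support of $\mu$. Thus $\mu$ is supported on the dual cone of $L\cap\Omega$ in $L$. Since $\Omega$ is self-dual, this is the closure of $\pi(\Omega)$, and $f\ge0$ there. The operator $f(-\partial)$ differentiates only along $L$, so
$$
E_\alpha(f)=\int f(b)e^{-(\one,b)}d\mu(b)\ge0. \qedhere
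$$
\end{proof}

\section{Level sets of the determinant}

\subsection{The case of one variable}

Let
$$
F(\tau)=e^{a\tau}\prod_{j=1}^r(1-\lambda_j\tau),\qquad a=\sum_j\lambda_j,
$$
where the $\lambda_j$ are real and both signs occur among them. Let $I$ be the interval between the two roots of $F$ which are adjacent to $0$. On $I$ the function $F$ is strictly log-concave, with a nondegenerate maximum $F(0)=1$. For $-1<w<1$, define $\tau(w)\in I$ by the conditions
$$
F(\tau(w))=1-w^2,\qquad \operatorname{sign}\tau(w)=\operatorname{sign}w.
$$
Then $\tau(w)$ is real analytic on $(-1,1)$, and $\tau'(0)>0$.

\begin{lemma}\label{pick}
There is a finite positive measure $\sigma$ on $[-1,1]$ such that
$$
\tau(w)=\int_{-1}^1\frac{w}{1-tw}\,d\sigma(t).
$$
\end{lemma}

\begin{proof}
Let $\HH$ be the upper half-plane, and let $\varphi=-\log F$ be the branch on $\HH\cup I$ which is real on $I$. We have
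$$
\varphi'(\tau)=\sum_j\frac{\lambda_j^2\,\tau}{1-\lambda_j\tau}.
$$
This has positive imaginary part on $\HH$, so $\varphi$ has no critical points there.

Consider the simply connected domain
$$
T=\{\zeta:|\im\zeta|<\pi\}\setminus[0,\infty).
$$
We claim that $\varphi:\HH\cap\varphi^{-1}(T)\to T$ is proper. Indeed, the boundary values of $\varphi$ on $I$ lie in $[0,\infty)$. At a real point outside $I$ which is not a root of $F$, we have $|\im\varphi|\ge\pi$. Finally, $|\varphi|\to\infty$ at the roots of $F$ and at infinity. This proves the claim.

Therefore this map is a covering, and it is trivial because $T$ is simply connected. Now $w\mapsto-\log(1-w^2)$ maps $\HH$ into $T$. For small $w\in\HH$ we have $\tau(w)\in\HH$ and $\varphi(\tau(w))=-\log(1-w^2)$. Choosing the appropriate branch of $\varphi^{-1}$, we see that $\tau(w)$ extends to a holomorphic map $\HH\to\HH$.

So $\tau(w)$ is a Pick function which is real analytic on $(-1,1)$ and vanishes at $0$. By the Nevanlinna representation, every such function has the stated form (see \cite[Section V.4]{Bh}).
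\end{proof}

\subsection{Volumes of superlevel sets}

Let $L$ be a linear section of codimension $c\ge1$, and let $\ell\in V$. Put
$$
P(y)=\Delta(y)e^{-(\ell,y)}.
$$
For $b\in\pi(\Omega)$, let $K_b=(b+U)\cap\Omega$. This is a convex set of dimension $c$. It is bounded, since the inner product with a point of $L\cap\Omega$ is constant on it. The function $P$ attains its maximum $M_b$ on $K_b$ at a unique point $y_b$, which depends continuously on $b$.

\begin{proposition}\label{volume}
There are continuous functions $a_j(b)\ge0$, $j\ge0$, such that for $0<v<1$,
$$
\vol\{y\in K_b: P(y)>vM_b\}=\sum_{j\ge0}a_j(b)\,(1-v)^{c/2+j}.
$$
\end{proposition}

\begin{proof}
Let $S$ be the unit sphere of $U$, with its surface measure $d\theta$ (the counting measure if $c=1$). For $\theta\in S$, the function $F(\tau)=P(y_b+\tau\theta)/M_b$ is of the form considered above. Indeed, its roots are real, there are roots on both sides of $0$ because $K_b$ is bounded, and $F'(0)=0$. Let $\tau_\theta$ and $\sigma_\theta$ be the corresponding function and measure.

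Put $w=\sqrt{1-v}$. Since $\tau_{-\theta}(w)=-\tau_\theta(-w)$, integration in polar coordinates centered at $y_b$ shows that the volume equals
\begin{equation}\label{polar}
\frac1c\int_S\frac{\tau_\theta(w)^c+(-\tau_\theta(-w))^c}{2}\,d\theta.
\end{equation}
By Lemma \ref{pick},
$$
\tau_\theta(w)^c=w^c\sum_{k\ge0}w^k\int h_k(t_1,\dots,t_c)\,
d\sigma_\theta(t_1)\cdots d\sigma_\theta(t_c),
$$
where $h_k$ is the complete symmetric polynomial of degree $k$. The integrand of (\ref{polar}) is the sum of the terms with even $k$.

For even $k$, the polynomial $h_k$ is nonnegative on $\RR^c$. This is a theorem of Hunter \cite{Hu}, and follows from the formula
$$
k!\,h_k(t)=\int_{\RR_+^c}(t_1u_1+\dots+t_cu_c)^k\,e^{-u_1-\dots-u_c}\,du.
$$
So we may integrate (\ref{polar}) term by term. The resulting coefficients are nonnegative. They are continuous in $b$, because the Taylor coefficients of $\tau_\theta(w)$ are continuous in $(b,\theta)$.
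\end{proof}

\begin{corollary}\label{mellin}
There are positive measures $\rho_b$ on $(0,\infty)$, depending measurably on $b$, such that for all $s>0$,
$$
\int_{K_b}P(y)^s\,dy=\frac{\Gamma(s+1)}{\Gamma(s+1+c/2)}\int_0^\infty v^s\,d\rho_b(v).
$$
\end{corollary}

\begin{proof}
Multiply the formula of Proposition \ref{volume} by $M_b^s\,sv^{s-1}$ and integrate over $0<v<1$. We get
$$
\int_{K_b}P^s\,dy=M_b^s\sum_{j\ge0}a_j(b)\,
\frac{\Gamma(s+1)\,\Gamma(c/2+j+1)}{\Gamma(s+1+c/2+j)}.
$$
The term with $j=0$ corresponds to an atom of $\rho_b$ at $M_b$. For $j\ge1$ we use the identity
$$
M_b^s\,\frac{\Gamma(s+1+c/2)}{\Gamma(s+1+c/2+j)}
=\frac1{\Gamma(j)}\int_0^1(M_bv)^s\,v^{c/2}(1-v)^{j-1}\,dv.
$$
Summing over $j$ gives $\rho_b$.
\end{proof}

\begin{remark}
For $c=1$, Corollary \ref{mellin} amounts to the monotonicity in $v$ of the period $\int_{P>v}(P-v)^{-1/2}d\tau$. Results of this kind are familiar in the theory of planar Hamiltonian systems; see Schaaf \cite{Sc}.
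\end{remark}

\section{The Wallach set of a section}

\subsection{The main theorem}

\begin{definition}
A linear section $L$ is \emph{transversal} if it contains a primitive idempotent $e$ such that the orthogonal projection of $L$ to the Peirce space $V_0$ of $e$ is surjective. Equivalently, $U\cap V_0=0$.
\end{definition}

This means that $L$ meets the cone of positive rank one elements transversally at $e$. Recall that the set $W_c$ is defined by (\ref{answer}).

\begin{theorem}\label{main}
(i) For every section $A$ of codimension $c$, one has $W(A)\supset W_c$.

(ii) For every transversal linear section $L$ of codimension $c$, one has $W(L)=W_c$.
\end{theorem}

For $c=0$ this is Gindikin's theorem, so we assume that $c\ge1$.

\subsection{Proof of part (i)}

By Proposition \ref{general}(i),(ii), it suffices to treat
$$
\frac{(r-1)d-\min(c,d)}2<\alpha<\frac{(r-1)d}2.
$$
Put $s_0=\alpha-N/r$. Then
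\begin{equation}\label{range}
s_0<0,\qquad s_0+1+\frac c2>0,\qquad s_0+1+\frac d2>0.
\end{equation}

Write $A=x_0+L$. Choose $x_1\in L$ such that $x_1-x_0\in\Omega$; a large multiple of any point of $L\cap\Omega$ will do. Set
$$
\ell=\frac{x_1-x_0}{|s_0|}\in\Omega,
$$
and let $P$ and $\rho_b$ be as in Section 4 for this $\ell$.

Let $z\in L$ be such that $x_0+z\in\Omega$, and put
$$
x(s)=x_1+z+s\ell=x_0+z+(s-s_0)\ell.
$$
Then $x(s)\in\Omega$ for all $s\ge s_0$. Since $x_1+z\in L$, for $y\in K_b$ we have
$$
e^{-(x(s),y)}\Delta(y)^s=e^{-(x_1+z,b)}P(y)^s.
$$
For $s>0$, integrate this over $\Omega$. We evaluate the left side by (\ref{riesz}), and the right side by Corollary \ref{mellin}. The factor $\Gamma(s+1)$ cancels, and we obtain
\begin{multline}\label{key}
\int_{\pi(\Omega)}e^{-(x_1+z,b)}\int_0^\infty v^s\,d\rho_b(v)\,db\\
=(2\pi)^{(N-r)/2}\,\Gamma\Big(s+1+\frac c2\Big)
\prod_{j=1}^{r-1}\Gamma\Big(s+1+\frac{jd}2\Big)\cdot\Delta(x(s))^{-s-N/r}.
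\end{multline}

The left side of (\ref{key}) has the form $\int v^sd\rho(v)$, where $\rho$ is a positive measure which does not depend on $s$. By (\ref{range}), the right side is analytic in a neighborhood of $[s_0,\infty)$. So by Lemma \ref{landau}, (\ref{key}) holds at $s=s_0$. At this point all the gamma factors are positive, and $x(s_0)=x_0+z$. Therefore
$$
\Delta(x_0+z)^{-\alpha}=C\int_{\pi(\Omega)}e^{-(z,b)}
\Big(e^{-(x_1,b)}\int_0^\infty v^{s_0}\,d\rho_b(v)\Big)db,
$$
with $C>0$. Neither $C$ nor the expression in parentheses depends on $z$. Hence $\alpha\in W(A)$. \qed

\subsection{Proof of part (ii)}

Let $e\in L$ be as in the definition of transversality. Put $M=L\cap V_{1/2}$. There is a linear map $\psi:V_0\to V_{1/2}$ such that
$$
L=\RR e\oplus M\oplus\{\psi(z)+z: z\in V_0\}.
$$
In particular, $M$ has codimension $c$ in $V_{1/2}$. Consider the linear section
$$
L'=\RR e\oplus M\oplus V_0.
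$$
It contains $\one$, and its orthogonal complement $U'$ is a $c$-dimensional subspace of $V_{1/2}$.

\begin{lemma}\label{degen}
$W(L)\subset W(L')$.
\end{lemma}

\begin{proof}
For $t>0$, define a linear map $g_t:L'\to L$ by
$$
g_t(\eta e+m+z)=t\eta e+\sqrt t\,m+\psi(z)+z.
$$
By (\ref{schur}),
$$
t^{-1}\Delta\big(g_t(\eta e+m+z)\big)
=\Delta_0(z)\big(\eta-Q_z(m+t^{-1/2}\psi(z))\big).
$$
Thus $g_t$ maps any compact subset of $L'\cap\Omega$ into $\Omega$ for large $t$, and $t^{-1}\Delta\circ g_t\to\Delta$ on $L'\cap\Omega$ as $t\to\infty$. It remains to apply Lemma \ref{limit}.
\end{proof}

Let $\alpha\in W(L)$. By Lemma \ref{degen}, the function $\Delta_0(z)^{-\alpha}=\Delta(e+z)^{-\alpha}$ is a Laplace transform on $\Omega_0$. By Gindikin's theorem for $V_0$, either $\alpha$ is one of the numbers $0,d/2,\dots,(r-2)d/2$, or $\alpha>(r-2)d/2$. So it remains to exclude the range
\begin{equation}\label{gap}
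\frac{(r-2)d}2<\alpha<\frac{(r-1)d-c}2,
\end{equation}
which is nonempty only if $c<d$. We do this by a variant of Shanbhag's moment argument \cite{Sh} for the Wishart distribution.

\begin{lemma}\label{moment}
There is a $U'$-invariant polynomial $f$, positive on $\Omega$, such that $E_\alpha(f)<0$ in the range (\ref{gap}).
\end{lemma}

\begin{proof}
By (\ref{schur}), for $y=\eta e+m+z$ and $u\in U'$ we can write
$$
\Delta(y+u)=\Delta(y)+2(k(y),u)-(B(z)u,u).
$$
Here the vector $k(y)\in U'$ and the symmetric operator $B(z)$ on $U'$ are polynomial in their arguments, and $B(z)$ is positive definite for $z\in\Omega_0$. Put
$$
f(y)=\det B(z)\cdot\big(\Delta(y)+(B(z)^{-1}k(y),k(y))\big).
$$
This is a polynomial. For $z\in\Omega_0$ it equals $\det B(z)\cdot\max_{u\in U'}\Delta(y+u)$. So it is $U'$-invariant and positive on $\Omega$.

The sets $(y+U')\cap\Omega$ are ellipsoids of dimension $c$. On each of them the beta integral gives, for $s>-1$,
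$$
(\max\Delta)\int\Delta^s=\frac{s+1+c/2}{s+1}\int\Delta^{s+1}.
$$
Multiply by $\det B(z)\,e^{-\tr y}$, which is constant on each ellipsoid, and integrate over the set of ellipsoids. Putting $s=\alpha-N/r$ and normalizing by (\ref{riesz}), we get
\begin{equation}\label{Ef}
E_\alpha(f)=\Big(\alpha-\frac{(r-1)d-c}2\Big)
\prod_{j=0}^{r-2}\Big(\alpha-\frac{jd}2\Big)\cdot E_{\alpha+1}(\det B)
\end{equation}
for large $\alpha$. Both sides are polynomials in $\alpha$, so (\ref{Ef}) holds for all $\alpha$.

The polynomial $\det B$ depends only on $z$, and $\Delta(e+z)=\Delta_0(z)$. Hence $E_{\alpha+1}(\det B)$ may be computed in the algebra $V_0$. For $\alpha>(r-2)d/2$ it is the mean of a positive function under a probability measure on $\Omega_0$, so it is positive. Thus (\ref{Ef}) is negative in the range (\ref{gap}).
\end{proof}

By Lemma \ref{moment} and Proposition \ref{general}(iii), $W(L')$ does not meet the range (\ref{gap}). So $W(L)\subset W_c$, and together with part (i) this proves Theorem \ref{main}. \qed

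\subsection{Hyperplanes and other transversal sections}

\begin{corollary}\label{hyper}
For every linear hyperplane $L$ which meets $\Omega$,
$$
W(L)=\Big\{0,\frac d2,\dots,\frac{(r-2)d}{2}\Big\}\cup\Big[\frac{(r-1)d-1}{2},\infty\Big).
$$
\end{corollary}

\begin{proof}
We show that $L$ is transversal. Write $L=u^\perp$, and let $u=\sum\lambda_ie_i$ be a spectral decomposition. Since $u$ is orthogonal to a point of $\Omega$, we may assume that $\lambda_1>0>\lambda_2$. Consider the Peirce subalgebra of rank $2$ with unit $e_1+e_2$. Its primitive idempotents form a sphere of dimension $d$, so one of them, say $e$, satisfies $(e,u)=0$.

If $u$ were in the space $V_0$ of $e$, we would have $e(\lambda_1e_1+\lambda_2e_2)=eu=0$. Then $\lambda_1e_1+\lambda_2e_2$ would be a multiple of $e_1+e_2-e$. This is impossible, since it has rank $2$.
\end{proof}

\begin{corollary}\label{generic}
Let $1\le c\le(r-1)d$.

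(i) The equality $W(L)=W_c$ holds on a nonempty open set of linear subspaces of codimension $c$.

(ii) It holds if $L$ is spanned by $N-c$ generic primitive idempotents.
\end{corollary}

\begin{proof}
Transversality is an open condition, so it suffices to prove (ii). Let $e_1,\dots,e_p$ be the idempotents, where $p=N-c\ge\dim V_0+1\ge r$. Generically they are linearly independent, their sum lies in $\Omega$, and the projections of $e_2,\dots,e_p$ span the space $V_0$ of $e_1$. So $L$ is a transversal section of codimension $c$.
\end{proof}

For example, consider $\det(\sum_ix_iv_iv_i^*)$ for generic vectors $v_i\in\CC^3$. With nine vectors the Wallach set is $\{0,1\}\cup[2,\infty)$. With eight it is $\{0,1\}\cup[3/2,\infty)$, and with five, six or seven it is $\{0\}\cup[1,\infty)$.

\section{Multivariate gamma distributions}

\subsection{Factor models}

Let $\Sigma$ be a real positive semidefinite $p\times p$ matrix, and let $\nu>0$. We say that the gamma distribution $\Gamma_p(\nu,\Sigma)$ \emph{exists} if
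$$
\det(I+\Sigma T)^{-\nu/2},\qquad T=\diag(t_1,\dots,t_p),\quad t_i\ge0,
$$
is the Laplace transform of a probability measure on $\RR_+^p$.

Suppose that $\Sigma=D+GG^T$, where $D$ is a nonnegative diagonal matrix and $G$ is a $p\times r$ matrix of rank $r$. It is known that $\Gamma_p(\nu,\Sigma)$ then exists for $\nu\ge r-1$ (cf.\ \cite{Ro}). Theorem \ref{main} improves this by one.

\begin{proposition}\label{factor}
If $p<r(r+1)/2$, then $\Gamma_p(\nu,\Sigma)$ exists for all $\nu>0$ with $\nu\ge r-2$.
\end{proposition}

\begin{proof}
Let $g_1,\dots,g_p\in\RR^r$ be the rows of $G$, and let $L\subset\Sym_r(\RR)$ be the span of the matrices $g_ig_i^T$. It is a proper subspace, and it contains the positive definite matrix $\sum g_ig_i^T$. We have
$$
\det(I+GG^TT)=\det\Big(I_r+\sum_it_ig_ig_i^T\Big).
$$
By Theorem \ref{main}(i) for the section $I_r+L$, the power $-\nu/2$ of this function is the Laplace transform of a positive measure $\mu$ on $\RR^p$. It equals $1$ at $t=0$ and is bounded for $t\ge0$. So $\mu$ is a probability measure on $\RR_+^p$.

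If $D=\diag(d_i)$, then
$$
\det(I+\Sigma T)=\det(I+DT)\,\det\big(I+GG^TT(I+DT)^{-1}\big).
$$
Hence
$$
\det(I+\Sigma T)^{-\nu/2}=\int\prod_i(1+d_it_i)^{-\nu/2}
\exp\Big(-\frac{t_iy_i}{1+d_it_i}\Big)\,d\mu(y).
$$
Each factor is the Laplace transform of a noncentral gamma distribution, or of a point mass if $d_i=0$. This proves the proposition.
\end{proof}

The same proof, with Gindikin's theorem in place of Theorem \ref{main}, gives the bound $\nu\ge r-1$ quoted above.

\subsection{Five variables}

For $p=5$, Royen's theorem gives existence for $\nu>2$. The values $\nu=1,2$ come from squares of Gaussian vectors, so his question concerns $1<\nu<2$.

\begin{theorem}\label{five}
Let $\Sigma$ be a positive definite $5\times5$ matrix, and let $\Sigma^{-1}=(m_{ij})$. Suppose that $m_{ij}m_{jk}m_{ki}\le0$ for some distinct $i,j,k$. Then $\Gamma_5(\nu,\Sigma)$ exists for all $\nu\ge1$.
\end{theorem}

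\begin{proof}
We use a classical rank reduction from factor analysis (cf.\ \cite{Re}). We first find a nonnegative diagonal matrix $D$ such that the largest eigenvalue of $D^{1/2}\Sigma^{-1}D^{1/2}$ is $1$ and has multiplicity at least $2$.

If some off-diagonal entry vanishes, say $m_{12}=0$, take
$$
D=\diag(m_{11}^{-1},m_{22}^{-1},0,0,0).
$$
Otherwise we may assume that $m_{12}m_{23}m_{31}<0$. Then there is $u\in\RR^3$ with $u_iu_j=-m_{ij}$ for $1\le i<j\le3$. Take $d_i=(m_{ii}+u_i^2)^{-1}$ for $i\le3$, and $d_4=d_5=0$. The nonzero block of $D^{1/2}\Sigma^{-1}D^{1/2}$ is then $I_3$ minus a positive semidefinite matrix of rank one, as required.

The matrix $\Sigma^{-1/2}D\Sigma^{-1/2}$ has the same eigenvalues. Therefore $\Sigma-D$ is positive semidefinite of rank $r\le3$. If $r=3$, we apply Proposition \ref{factor}, since $5<6$. If $r\le2$, then $\nu\ge r-1$.
\end{proof}

The hypothesis of Theorem \ref{five} fails exactly when all entries of $\Sigma^{-1}$ can be made positive by changing signs of the coordinates. In this case we do not know whether the distribution exists for $1<\nu<2$.

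The same reduction cannot reach this case, so one needs sections of larger codimension. The Barvinok--Pataki bound \cite{Ba,Pa} says that a nonempty fiber of a linear map from the real positive semidefinite cone to $\RR^n$ contains a matrix of rank at most $k$ whenever $n<(k+1)(k+2)/2$. This suggests the following question.

\begin{question}\label{quest}
Let $A$ be a section of $\Sym_r(\RR)$ of dimension less than $(k+1)(k+2)/2$. Is it true that $W(A)\supset[(k-1)/2,\infty)$?
\end{question}

For $r\le k$ this is Gindikin's theorem, and for $r=k+1$ it is Theorem \ref{main}(i). We do not know the answer in general for $r\ge k+2$.

\end{document}
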